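\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\Nrd{{\rm Nrd}}
\def\Hom{{\rm Hom}}
\def\Gr{{\rm Gr}}

\title{Non-commutative Characteristic Polynomials Without Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A singular eigenvalue of a square matrix $M$ over a skew field is an element $x$ for which $xI-M$ is singular. Cohn asked whether every $M$ has a singular eigenvalue in some larger skew field. Equivalently, does every skew field embed in one which is algebraically closed in this sense? The eigenvalue exists for $2\times2$ matrices (Cohn) and for matrices of real quaternions (Wood).

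We answer the question negatively with an explicit $4\times4$ matrix over a rational quaternion algebra. More generally, a quaternion division algebra over a field $k$ of characteristic not $2$ has such an algebraically closed extension, with $k$ central, if and only if it remains a division algebra over some real closure of $k$. We also give a monic quadratic polynomial which has no root in any skew field.
\end{abstract}

\section{Introduction}
Let $M$ be a square matrix over a commutative field. Its characteristic polynomial $\det(xI-M)$ has two basic properties: it determines the composition factors of $M$, and it has a root in some larger field.

Over a non-commutative ring $A$ one works instead with the matrix $xI-M$, or its reverse $I-Mx$. Sheiham~\cite{She} showed that the first property, in the form proved by Almkvist~\cite{Alm} for commutative rings, can fail for the class of $I-Mx$ in $K_1(A[[x]])$. We show that the second property can fail even when $A$ is a skew field.

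Fix a commutative field $k$. All skew fields will be $k$-algebras, so an \emph{extension} of a skew field $K$ is a skew field $L\supset K$ in which $k$ is central. When $k=\Q$ this is no restriction on $L$. An element $x\in L$ is a \emph{singular eigenvalue} of $M\in M_n(K)$ if $xI-M$ is singular over $L$, that is, if
\begin{equation*}
Mv=xv\qquad\text{for some column vector } 0\neq v\in L^n .
\end{equation*}
The element $x$ need not commute with the entries of $M$. A skew field $L$ is \emph{characteristically algebraically closed} if every square matrix over $L$ has a singular eigenvalue in $L$.

Cohn (\cite[Ch.8]{Coh77}, \cite[Ch.8]{Coh95}) asked whether every square matrix over a skew field has a singular eigenvalue in some extension. If so, one could adjoin eigenvalues repeatedly and embed every skew field in a characteristically algebraically closed one.

There is a good deal of evidence in favour. Cohn~\cite{Coh73} proved that the equation $Mv=vx$, with the scalar on the other side, always has a solution with $v\neq0$ in some extension. It follows that every equation $x^n+a_1x^{n-1}+\cdots+a_n=0$ has a root in some extension, and this settles the question for $2\times2$ matrices~\cite[\S8.5]{Coh95}. Wood~\cite{Woo} proved that the real quaternions $\HH$ are characteristically algebraically closed. Eilenberg and Niven~\cite{EN} proved that a non-constant polynomial over $\HH$, with coefficients in arbitrary positions, has a root provided it has just one term of highest degree. Makar-Limanov~\cite{ML} constructed a skew field in which every non-constant polynomial has a root. See Lawrence and Simons~\cite{LS} for a survey.

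To my knowledge Cohn's question has remained open. The answer is negative:

\begin{theorem}\label{thm:main}
Let $K$ be the quaternion division algebra over $\Q$ with generators $i,j$ and relations $i^2=-1$, $j^2=3$, $ij=-ji$. The matrix
\begin{equation*}
M=\begin{pmatrix}
0&0&j-i&1\\
0&0&1&j+i\\
2+i&1&0&0\\
-1&2+i&0&0
\end{pmatrix}
\end{equation*}
has no singular eigenvalue in any skew field containing $K$.
\end{theorem}

Thus $K$ has no characteristically algebraically closed extension. Among quaternion algebras, Wood's theorem accounts for all those which do:

\begin{theorem}\label{thm:real}
Let $K$ be a quaternion division algebra with centre $k$, of characteristic not $2$. The following are equivalent:
\begin{itemize}
\item[i)] $K$ has a characteristically algebraically closed extension.
\item[ii)] $K$ has an extension $L$ such that every matrix in $M_4(L)$ has a singular eigenvalue in $L$.
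\item[iii)] $K\otimes_kR$ is a division algebra for some real closure $R$ of $k$.
\end{itemize}
\end{theorem}

Over a global field a single matrix suffices, and we can treat algebras of higher degree:

\begin{theorem}\label{thm:global}
Let $K$ be a central division algebra of even degree $d$ over a global field $k$ of characteristic not $2$. Suppose that $4$ divides $d$, or that $K$ is unramified at every real place. Then some matrix in $M_4(K)$ has no singular eigenvalue in any extension of $K$.

In particular, if $d\geq2$ is a power of $2$, then Cohn's question has a positive answer for $K$ if and only if $d=2$ and $K$ is ramified at a real place.
\end{theorem}

For quaternion algebras the size $4$ is the least possible. Size $2$ is excluded by Cohn's theorem, and we exclude all odd sizes in the appendix. For polynomial equations, on the other hand, failure occurs already in degree $2$:

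\begin{theorem}\label{thm:monic}
Let $K$ be as in theorem~\ref{thm:main}. The equation
\begin{equation*}
x^2+x+ixi+1=2(i+j+ij)
\end{equation*}
has no solution in any skew field containing $K$.
\end{theorem}

Insoluble equations such as $ix-xi=1$ are classical, but they rely on cancellation among the terms of highest degree and are insoluble even over $\HH$. No such cancellation is available in $xI-M$ or in a monic polynomial. Nor is it enough to examine extensions which are finite over their centres, since even Cohn's one-sided equations can require larger ones. Our method is to show that a root, in any skew field whatever, satisfies hidden commutation relations. These force the centralizer of $K$ to contain a splitting field of $K$, which is impossible.

The examples can be viewed in the setting of~\cite[\S4]{She}. For a quaternion algebra $K$, the substitution $x=t_1+it_2+jt_3+ijt_4$ identifies the free product $K*_kk[x]$ with the free $K$-algebra $K\langle t_1,\dots,t_4\rangle$. Then $I-Mx$ is one of the linear matrices $1-s_1t_1-\cdots-s_4t_4$ whose inverses generate the Cohn localization studied there. In these terms theorem~\ref{thm:main} says that inverting one square matrix can remove just the origin from a non-commutative plane (corollary~\ref{cor:localization}).

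Theorems~\ref{thm:main} to~\ref{thm:monic} are proved in sections~\ref{sec:main} to~\ref{sec:monic} respectively. They all use elements algebraic over $k$, and we do not decide Cohn's question when $k$ is algebraically closed. In section~\ref{sec:closed} we observe that a stronger conjecture of Cohn does fail over an algebraically closed field, as a consequence of a theorem of Rowen and Saltman.

\section{Singular Eigenvalues}\label{sec:main}
\subsection{Definitions}\label{subsec:defs}
In this section $k$ has characteristic not $2$ and $L$ is any skew field over $k$ containing non-zero elements $i,j$ with
\begin{equation*}
i^2=\alpha\in k,\qquad ij=-ji .
\end{equation*}
For the moment nothing is assumed about $j^2$. The subfield $F=k(i)$ is a quadratic extension of $k$. We write $f\mapsto\bar f$ for its non-trivial automorphism and $N(f)=f\bar f\in k$ for the norm.

Conjugation by $i$ has order $2$, so it defines a grading
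\begin{equation*}
L=L_0\oplus L_1,\qquad L_0=\{u\mid ui=iu\},\qquad L_1=\{u\mid ui=-iu\}.
\end{equation*}
We write $x=x_0+x_1$ for the decomposition of $x\in L$ into its even and odd parts. If $u\in L_1$ and $f\in F$ then $uf=\bar fu$.

\begin{definition}\label{def:matrix}
Given $a,b\in F$, define $\lambda,\mu\in F$ by $a=\lambda+\mu i$ and $b=\lambda-\mu i$, and put
\begin{equation*}
P(a,b)=\begin{pmatrix}\lambda&\mu\\ \alpha\mu&\lambda\end{pmatrix},\qquad
Q=\begin{pmatrix}j-i&1\\ -\alpha&j+i\end{pmatrix}.
\end{equation*}
The map $P:F\times F\to M_2(F)$ is a ring homomorphism. For non-zero $a$ and $b$ we therefore have $P(a,b)^{-1}=P(a^{-1},b^{-1})$, and we define the $4\times4$ matrix
\begin{equation*}
M(a,b)=\begin{pmatrix}0&Q\\ P(a,b)^{-1}&0\end{pmatrix}.
\end{equation*}
\end{definition}

\subsection{A Rank One Perturbation}
The matrix $Q$ differs from $jI$ by a matrix of rank one. Sheiham's example~\cite[\S2.3]{She} also rests on a rank one perturbation, chosen so that the characteristic polynomial is unchanged. Ours is chosen so that the condition for singularity splits into two simple equations.

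\begin{lemma}\label{lem:split}
Let $p,q\in L$. If the matrix
\begin{equation*}
G=\begin{pmatrix}p+i&q-1\\ \alpha q+\alpha&p-i\end{pmatrix}
\end{equation*}
is singular, then $p+qi=0$ or $p-iq=0$.
\end{lemma}
\begin{proof}
Put $s=p+qi$ and $t=p-iq$. Then
\begin{equation*}
\begin{pmatrix}1&0\\-i&1\end{pmatrix}G\begin{pmatrix}1&0\\ i&1\end{pmatrix}
=\begin{pmatrix}s&q-1\\ si-is&t\end{pmatrix}.
\end{equation*}
Suppose $s\neq0$ and put $i'=sis^{-1}$, so that $i'^2=\alpha$. Since $G$ is singular,
\begin{equation}\label{eq:schur}
t=(si-is)s^{-1}(q-1)=(i'-i)(q-1).
\end{equation}
Substituting $t=s-qi-iq$ gives
\begin{equation*}
i'-i=(i'q+qi)-s .
\end{equation*}
Call this element $u$. The left-hand expression shows that $i'u=\alpha-i'i=-ui$. The right-hand expression shows that $i'u=ui$, because
\begin{equation*}
i'(i'q+qi)=\alpha q+i'qi=(i'q+qi)i\qquad\text{and}\qquad i's=si .
\end{equation*}
Hence $u=0$, and~(\ref{eq:schur}) gives $t=0$.
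\end{proof}

\begin{lemma}\label{lem:twoequations}
If $x\in L$ is a singular eigenvalue of $M(a,b)$, then
\begin{equation*}
x(ax_0+bx_1)=j\qquad\text{or}\qquad(x_0b+x_1a)x=j .
\end{equation*}
\end{lemma}
\begin{proof}
Write $P=P(a,b)$. There are $v,v'\in L^2$, not both zero, with $Qv'=xv$ and $P^{-1}v=xv'$. Thus $v=Pxv'$, so $v'\neq0$ and $(xPx-Q)v'=0$. The matrix $xPx-Q$ is the matrix $G$ of lemma~\ref{lem:split} with
\begin{equation*}
p=x\lambda x-j,\qquad q=x\mu x .
\end{equation*}
Since $xi=i(x_0-x_1)$ and $ix=(x_0-x_1)i$, we have
\begin{align*}
p+qi&=x(\lambda x+\mu xi)-j=x(ax_0+bx_1)-j,\\
p-iq&=(x\lambda-ix\mu)x-j=(x_0b+x_1a)x-j .
\end{align*}
One of these vanishes by lemma~\ref{lem:split}.
\end{proof}

The second equation of lemma~\ref{lem:twoequations} is the first one read in the opposite skew field, with $a$ and $b$ interchanged. We therefore need only study the first.

\subsection{Hidden Commutation Relations}
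The next calculation is a twisted form of the familiar fact that a free product of two quadratic extensions is finite over its centre (cf.\ Cohn~\cite{Coh60}).

\begin{lemma}\label{lem:relations}
Suppose $a,b\in F$ are non-zero and $x\in L$ satisfies $x(ax_0+bx_1)=j$. Put
\begin{equation*}
\gamma=-\bar b/a,\qquad r=x_1^2,\qquad w=(x_0x_1)^2,\qquad w'=(x_1x_0)^2 .
\end{equation*}
\begin{itemize}
\item[i)] $x_0$ and $x_1$ are non-zero, $x_0^2=\gamma r$, and $r$ commutes with $i$, $x_0$ and $x_1$.
\item[ii)] $w$ and $w'$ commute with $i$. They are interchanged by conjugation by $x_0$, and also by conjugation by $x_1$.
\item[iii)] $ww'=N(\gamma)r^4$.
\item[iv)] $j^2=N(b)w+N(a)w'-2N(b)r^2$.
\item[v)] If $w=w'$ then $c=wr^{-2}$ commutes with $i$ and $j$, and $c^2=N(b)/N(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
The even and odd parts of the given equation are
\begin{equation}\label{eq:parts}
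ax_0^2+\bar bx_1^2=0,\qquad bx_0x_1+\bar ax_1x_0=j .
\end{equation}
i) The second equation shows that $x_0$ and $x_1$ are non-zero, and the first that $x_0^2=\gamma r$. The element $r=x_1^2$ is even and commutes with $x_1$. It equals $\gamma^{-1}x_0^2$, so it commutes with $x_0$.

\smallskip\noindent
ii) Both elements are even. We have $x_1wx_1^{-1}=w'$ and $x_0w'x_0^{-1}=w$. Moreover $x_1^2=r$ and $x_0^2=\gamma r$ commute with both $w$ and $w'$, so each conjugation interchanges them.

\smallskip\noindent
iii) The odd elements $u=x_0x_1$ and $u'=x_1x_0$ satisfy
\begin{equation*}
uu'=x_0rx_0=\gamma r^2,\qquad u'u=x_1\gamma rx_1=\bar\gamma r^2 .
\end{equation*}
Hence $ww'=u(\gamma r^2)u'=\bar\gamma r^2uu'=N(\gamma)r^4$.

\smallskip\noindent
iv) By~(\ref{eq:parts}),
\begin{equation*}
j^2=(bu+\bar au')^2=N(b)u^2+N(a)u'^2+ab\,uu'+\bar a\bar b\,u'u .
\end{equation*}
Since $ab\gamma=-N(b)$, each of the last two terms equals $-N(b)r^2$.

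\smallskip\noindent
v) By i) and ii), $c$ commutes with $i$, $x_0$ and $x_1$, and hence with $j$ by~(\ref{eq:parts}). By iii), $c^2=N(\gamma)=N(b)/N(a)$.
\end{proof}

\begin{proposition}\label{prop:root}
Suppose that $j^2\in k$, and that $a,b\in F$ are non-zero with $N(a)\neq N(b)$. If $M(a,b)$ has a singular eigenvalue in $L$, then $L$ contains a square root of $N(b)/N(a)$ which commutes with $i$ and $j$.
\end{proposition}
\begin{proof}
Hypotheses on $a,b,j$ and the conclusion are unchanged if we pass to the opposite skew field and interchange $a$ and $b$. By lemma~\ref{lem:twoequations} we may therefore assume that $x(ax_0+bx_1)=j$ for some $x\in L$. Parts i), ii) and iv) of lemma~\ref{lem:relations} give
\begin{equation}\label{eq:difference}
x_1j^2x_1^{-1}-j^2=\bigl(N(a)-N(b)\bigr)(w-w').
\end{equation}
The left-hand side vanishes because $j^2$ is central. Thus $w=w'$ and part v) applies.
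\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The algebra $K$ is a division algebra because $3$ is not a sum of two rational squares. Here $k=\Q$ and $\alpha=-1$, so
\begin{equation*}
Q=\begin{pmatrix}j-i&1\\1&j+i\end{pmatrix},\qquad
P(2+2i,\,2)=\begin{pmatrix}2+i&1\\-1&2+i\end{pmatrix}.
\end{equation*}
The matrix of the theorem is thus $M(a,b)$ with $a=(2+2i)^{-1}$ and $b=2^{-1}$. In particular $N(b)/N(a)=2$.

Suppose $M$ has a singular eigenvalue in a skew field $L\supset K$. By proposition~\ref{prop:root} there is an element $c\in L$ which commutes with $K$ and has $c^2=2$. But $(i+j)^2=2$ also, so
\begin{equation*}
(c-i-j)(c+i+j)=0 .
\end{equation*}
Hence $c=\pm(i+j)$, which does not commute with $i$. This contradiction proves the theorem.\qed

\medskip
We record two consequences. Recall that the Cohn localization $A\to\sigma^{-1}A$ of a ring $A$ at a square matrix $\sigma$ is the universal homomorphism which makes $\sigma$ invertible.

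\begin{corollary}\label{cor:localization}
Let $K$ and $M$ be as in theorem~\ref{thm:main}, let $A=K*_\Q\Q\langle x,y\rangle$ and let $\sigma=xI-My$. A homomorphism from $A$ to a skew field factors through $\sigma^{-1}A$ if and only if it does not send both $x$ and $y$ to zero.
\end{corollary}
\begin{proof}
Let $\xi,\eta$ be the images of $x,y$. If $\eta\neq0$ then $\xi I-M\eta=(\xi\eta^{-1}I-M)\eta$ is invertible by theorem~\ref{thm:main}. If $\eta=0$ then the matrix is $\xi I$.
\end{proof}

A skew field is \emph{existentially closed} if every finite system of equations over it which is soluble in an extension is already soluble in the skew field itself.

\begin{corollary}
No existentially closed skew field over $\Q$ is characteristically algebraically closed.
\end{corollary}
\begin{proof}
Any two skew fields over $\Q$ have a common extension~\cite[Ch.5]{Coh95}. An existentially closed one therefore contains a solution of $i^2=-1$, $j^2=3$, $ij=-ji$, and so contains a copy of $K$.
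\end{proof}

\section{Quaternion Algebras and Orderings}\label{sec:real}
\subsection{Square Roots of Norms}
Let $k$ have characteristic not $2$, and let $L$ be a skew field over $k$ such that every matrix in $M_4(L)$ has a singular eigenvalue in $L$. We write $\Nrd$ for the reduced norm of a quaternion algebra.

\begin{lemma}\label{lem:norms}
Let $K'\subset L$ be a quaternion algebra with centre $k$ and let $g\in K'$. Then $\Nrd(g)=c^2$ for some $c\in L$ which commutes with $K'$.
\end{lemma}
\begin{proof}
If $g\in k$ or $\Nrd(g)=1$ we can take $c\in k$. Otherwise choose anticommuting generators $i',j'$ of $K'$, with squares in $k$, such that $g\in k(i')$. Apply proposition~\ref{prop:root} to these generators with $a=1$ and $b=g$.
\end{proof}

Square roots obtained in this way need not commute with one another, so we cannot use them to build a tower of commutative fields. Instead we change the quaternion algebra at each step. Let $i\in L$ be as in section~\ref{subsec:defs} and put
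\begin{equation*}
B=k\cap\{u^2\mid 0\neq u\in L_1\}.
\end{equation*}

\begin{lemma}\label{lem:subtract}
If $\beta\in B$ and $f\in F$ then $\beta-N(f)\in B$.
\end{lemma}
\begin{proof}
Write $\beta=u^2$ with $0\neq u\in L_1$. Then $K'=F+Fu$ is a quaternion division algebra with centre $k$. The element $g=1+fu^{-1}$ is non-zero, so
\begin{equation*}
\Nrd(g)=1-N(f)/\beta\neq0 .
\end{equation*}
Let $c$ be given by lemma~\ref{lem:norms}. Then $uc$ is a non-zero element of $L_1$ and $(uc)^2=\beta\,\Nrd(g)=\beta-N(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}
Plainly i) implies ii).

Assume ii). Choose anticommuting generators $i,j$ of $K$ with $i^2=\alpha$ and $j^2=\beta$ in $k$. Let $T\subset k$ be the set of finite sums of norms from $F=k(i)$. It is closed under addition and multiplication, and it contains $-\alpha$ and all squares. Since $\beta\in B$ and $0\notin B$, repeated use of lemma~\ref{lem:subtract} shows that $\beta\notin T$.

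Every element of $k$ is a difference of two squares, so it follows that $-1\notin T$. Thus $T$ is a preordering of $k$. By Artin's theorem a preordering is the intersection of the positive cones of the orderings which contain it~\cite[Ch.VIII, \S9]{Lam}. Hence $k$ has an ordering in which $\alpha<0$ and $\beta<0$. Over the corresponding real closure $R$, the algebra $K\otimes_kR$ is Hamilton's quaternion algebra. This proves iii).

Finally assume iii). Then $K\otimes_kR$ is Hamilton's quaternion algebra over $R$. Wood's theorem~\cite{Woo} states that every matrix in $M_n(\HH)$ has a singular eigenvalue in $\HH$. For each $n$ this is a first order statement about $\R$, so by Tarski's principle it holds with $R$ in place of $\R$. Thus $K\otimes_kR$ is characteristically algebraically closed, which proves i).\qed

\section{Global Fields}\label{sec:global}
Let $k$ be a global field of characteristic not $2$. We use the following consequences of the Albert--Brauer--Hasse--Noether theory~\cite[Chs.17--18]{Pie}. The index of a central simple algebra over a global field equals its exponent, and is the least common multiple of the local indices. In particular a tensor product of two quaternion algebras is never a division algebra. A local extension of degree $m$ changes a local index $e$ into $e/\gcd(e,m)$.

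\subsection{Non-central Squares}
\begin{proposition}\label{prop:algebraic}
When $k$ is a global field, proposition~\ref{prop:root} remains true if $j^2$ is only assumed to be algebraic over $k$.
\end{proposition}
\begin{proof}
As before we may assume that $x(ax_0+bx_1)=j$, and it suffices to prove that $w=w'$ in lemma~\ref{lem:relations}. The elements $r$, $w$ and $w'=N(\gamma)r^4w^{-1}$ generate a commutative field over $k$, which contains $j^2$ and $x_1j^2x_1^{-1}$. These two elements are algebraic over $k$, so by~(\ref{eq:difference}) the difference $\delta=w-w'$ is algebraic.

Parts iii) and iv) of lemma~\ref{lem:relations} give
\begin{equation*}
\bigl(N(b)w+N(a)w'-j^2\bigr)^2=4N(b)^2r^4=4N(a)N(b)ww' .
\end{equation*}
On substituting $w'=w-\delta$ we obtain a quadratic equation for $w$. Its coefficients are algebraic and its leading coefficient is $(N(a)-N(b))^2\neq0$. Hence $w$, $w'$ and $r$ are algebraic, and
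\begin{equation*}
Z=k(r,w+w')
\end{equation*}
is a global field. It commutes with $i$, $x_0$ and $x_1$.

Suppose $\delta\neq0$. Put $x_0'=x_1x_0x_1^{-1}$ and
\begin{equation*}
e=i\delta,\qquad z=x_0+x_0' .
\end{equation*}
By lemma~\ref{lem:relations} both $e$ and $z$ commute with $i$ and $x_1$. The element $e$ anticommutes with $x_0$, and hence with $x_0'$ and $z$. Since $x_0x_0'=wr^{-1}$ and $x_0'x_0=w'r^{-1}$, we have
\begin{equation*}
e^2=\alpha\bigl((w+w')^2-4N(\gamma)r^4\bigr)\in Z,\qquad
z^2=(\gamma+\bar\gamma)r+(w+w')r^{-1}\in Z .
\end{equation*}
Moreover $z\neq0$, since $x_0$ and $x_0'$ do not commute.

The pairs $(i,x_1)$ and $(e,z)$ therefore generate two commuting quaternion algebras over $Z$. Their tensor product is simple, so it embeds in $L$ and is a division algebra. This is impossible over a global field. Hence $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
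We shall prove two statements:
\begin{itemize}
\item[a)] $K$ contains a non-central element $i$ whose square is a sum of two squares in $k$.
\item[b)] Given such an element, some $M(a,b)\in M_4(K)$ has no singular eigenvalue in any extension.
\end{itemize}

\begin{proof}[Proof of {\rm a)}]
In a non-archimedean local field of characteristic not $2$, some sum of two squares is a non-square. For otherwise $-1$, being a sum of squares, would be a square. Every element would then be a sum of two squares, and hence a square, which is false.

The hypotheses imply that $K$ is ramified at some finite place. By weak approximation choose $u,v\in k$ such that $\alpha=u^2+v^2$ is a non-square at every finite place where $K$ is ramified. At these places the extension $k(\sqrt\alpha)$ halves each even local index. Every finite local index of $K\otimes_kk(\sqrt\alpha)$ therefore divides $d/2$, and so does every infinite one, by hypothesis. Thus $K\otimes_kk(\sqrt\alpha)$ is not a division algebra. Since the extension is quadratic, this means that $k(\sqrt\alpha)$ embeds in $K$. Let $i$ be the image of $\sqrt\alpha$.
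\end{proof}

\begin{proof}[Proof of {\rm b)}]
Write $i^2=\alpha=u^2+v^2$. As $i$ is not central, $\alpha$ is not a square in $k$, so $v\neq0$. For the same reason $K$ contains a non-zero element $j$ which anticommutes with $i$. Put
\begin{equation*}
b=(\alpha+ui)/v,\qquad\text{so that}\qquad N(b)=(\alpha^2-\alpha u^2)/v^2=\alpha\neq1 .
\end{equation*}
If $M(1,b)$ has a singular eigenvalue in an extension $L$, then proposition~\ref{prop:algebraic} gives $c\in L$ commuting with $i$ and $j$ such that $c^2=i^2$. Then $c=\pm i$, which does not commute with $j$.
\end{proof}

For the last assertion of the theorem it remains to consider a quaternion algebra ramified at a real place. Such an algebra has $\HH$ as an extension, and Wood's theorem applies.

\section{Monic Polynomials}\label{sec:monic}
In this section we prove theorem~\ref{thm:monic}. Suppose that $x$ is a solution in a skew field $L\supset K$. We establish the following:
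\begin{itemize}
\item[a)] $L$ contains an element $y$ which commutes with $K$ and satisfies
\begin{equation}\label{eq:sextic}
(y+1)^2(y^4+y^2-1)=-6y^2 .
\end{equation}
\item[b)] For any root $y$ of~(\ref{eq:sextic}), the number field $\Q(y)$ splits $K$.
\end{itemize}
By a) the simple algebra $K\otimes_\Q\Q(y)$ embeds in $L$, and by b) it has zero divisors. This contradiction proves the theorem.

\begin{proof}[Proof of {\rm a)}]
Since $i^2=-1$ we have $x+ixi=2x_1$. Put $j'=2(1+i)j$, so that $j'^2=24$. The even and odd parts of the equation are
\begin{equation*}
x_0^2+x_1^2=-1+2i,\qquad x_0x_1+x_1x_0+2x_1=j' .
\end{equation*}
Thus $x_1\neq0$, and $r=x_1^2=-1+2i-x_0^2$ commutes with $i$, $x_0$ and $x_1$. Put $x_0'=x_1x_0x_1^{-1}$ and $z=x_0+x_0'$. Then $z$ commutes with $i$ and $x_1$, and $j'=(z+2)x_1$. Consequently $z$ commutes with $K$, and
\begin{equation}\label{eq:24}
(z+2)^2r=24 .
\end{equation}

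The squares
\begin{equation*}
x_0^2=-1+2i-r,\qquad x_0'^2=-1-2i-r
\end{equation*}
commute with both $x_0$ and $x_0'$. It follows that $x_0x_0'+x_0'x_0$ commutes with $x_0$, and hence so does $z^2$. By~(\ref{eq:24}) we have $4z=24r^{-1}-z^2-4$, so $z$ itself commutes with $x_0$.

Now $x_0$ and $x_0'$ commute, and $z(x_0-x_0')=x_0^2-x_0'^2=4i$. Therefore $z\neq0$ and $2x_0=z+4iz^{-1}$. Squaring gives
\begin{equation*}
4r=16z^{-2}-4-z^2 .
\end{equation*}
Substituting in~(\ref{eq:24}) and putting $z=2y$ we obtain~(\ref{eq:sextic}).
\end{proof}

\begin{proof}[Proof of {\rm b)}]
The algebra $K$ is ramified precisely at $2$ and $3$. By the facts recalled in section~\ref{sec:global}, it suffices to show that every prime $\mathfrak p$ of $\Q(y)$ above $2$ or $3$ has even local degree.

Equation~(\ref{eq:sextic}) is monic with constant term $-1$, so $y$ is an algebraic unit. If $y^4+y^2-1\in\mathfrak p$, then the residue field contains a root of $t^2+t-1$. This polynomial is irreducible modulo $2$ and modulo $3$, so the residue degree is even. Otherwise~(\ref{eq:sextic}) gives $v_{\mathfrak p}(6)=2v_{\mathfrak p}(y+1)$, so the ramification index is even.
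\end{proof}

\section{Algebraically Closed Ground Fields}\label{sec:closed}
Cohn~\cite[Ch.8]{Coh77} also conjectured that a square matrix over $K$ has a \emph{non-zero} singular eigenvalue in some extension, unless it is conjugate over the centre of $K$ to a triangular matrix. This stronger statement cannot be saved by excluding algebraic elements.

\begin{proposition}
There are an algebraically closed field $k$, a skew field $K$ over $k$ and a square matrix $M$ over $K$ such that $M$ has no non-zero singular eigenvalue in any extension, and $M$ is not conjugate over the centre of $K$ to a triangular matrix.
\end{proposition}
\begin{proof}
Rowen and Saltman~\cite{RS} constructed skew fields $D_1,D_2$ over an algebraically closed field $k$ such that $D_1\otimes_kD_2$ has zero divisors. A free product of skew fields over $k$ embeds in a skew field over $k$~\cite[Ch.5]{Coh95}. Choose a skew field $D$ containing $D_1$ and $D_2^{\rm op}$, and then a skew field $K$ containing $D*_kk(y)$, where $y$ is an indeterminate.

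The ring $D\otimes_kD^{\rm op}$ acts on every extension of $K$ by $(d\otimes d')\cdot u=dud'$, and $\theta\cdot y\neq0$ whenever $\theta\neq0$. Choose non-zero $\theta,\theta'$ with $\theta'\theta=0$. Applying $\theta'$ shows that $\theta\cdot u=y$ has no solution $u$ in any extension. After multiplication by $y^{-1}$ this equation takes the form
\begin{equation*}
fug=1,
\end{equation*}
where $f$ is a row and $g$ is a column over $K$, and $fyg\neq0$.

Put $M=gf$. If $Mv=xv$ with $x\neq0$ and $v\neq0$, then $fv\neq0$ and $fv=(fx^{-1}g)fv$. Thus $u=x^{-1}$ would be a solution. Hence $M$ has no non-zero singular eigenvalue.

Suppose $SMS^{-1}$ is triangular, where $S$ has entries in the centre of $K$. Put $g'=Sg$ and $f'=fS^{-1}$. The diagonal entries $g'_lf'_l$ of $SMS^{-1}$ are singular eigenvalues of $M$ in $K$, so they vanish. For each $l$ we then have $f'_l=0$ or $g'_l=0$, whence $fyg=\sum_lf'_lyg'_l=0$, a contradiction.
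\end{proof}

\appendix
\section{Matrices of Odd Size}
The following is an algebraic counterpart of Wood's argument, with an intersection number in place of the degree of a map.

\begin{proposition}
Let $K$ be a quaternion division algebra with centre $k$ and let $n$ be odd. For every $M\in M_n(K)$ there is a field extension $E/k$ of odd degree such that $M$ has a singular eigenvalue in the skew field $K\otimes_kE$.
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be the $k$-varieties of right $K$-submodules of $k$-dimension $4$ in $K^2$ and $K^n$ respectively. Over an algebraic closure $\bar k$, Morita equivalence identifies them with the Grassmannians $\Gr(2,4)$ and $\Gr(2,2n)$. Let $\mathcal Q$ be the tautological quotient module on $X$ and $\mathcal N$ the tautological submodule on $Y$. The $n$ right $K$-linear maps
\begin{equation*}
K^n\to K^2;\qquad v\mapsto\bigl(v_l,(Mv)_l\bigr)\qquad(1\leq l\leq n)
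\end{equation*}
define a section of $\Hom_K(\mathcal N,\mathcal Q)^{\oplus n}$. This bundle has rank $4n=\dim(X\times Y)$. The zero scheme of the section therefore supports a zero-cycle whose degree is the top Chern number of the bundle~\cite[\S14.1]{Ful}.

We compute that number over $\bar k$. The bundle becomes $\Hom(S,V^{\oplus n})$, where $S$ is the rank $2$ subbundle on $\Gr(2,2n)$ and $V$ is the rank $2$ quotient bundle on $\Gr(2,4)$. By the Thom--Porteous formula~\cite[\S14.4]{Ful}, its top Chern class pushes forward to the class $c_2^2-c_1c_3$ of $V^{\oplus n}$ on $\Gr(2,4)$. Write $c(V)=1+\sigma_1+\sigma_2$. Then
\begin{equation*}
c_1=n\sigma_1,\qquad c_2=\binom n2\sigma_1^2+n\sigma_2,\qquad
c_3=\binom n3\sigma_1^3+n(n-1)\sigma_1\sigma_2 .
\end{equation*}
Since $\sigma_1^4=2$ and $\sigma_1^2\sigma_2=\sigma_2^2=1$, the degree is
\begin{equation*}
2\binom n2^2-2n\binom n3+n^2=\frac{n^2(n^2+5)}6 .
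\end{equation*}
This is odd, because $n^2+5\equiv6\pmod 8$.

The zero scheme thus has a closed point whose residue field $E$ has odd degree, and $L=K\otimes_kE$ is then a skew field. The point provides a non-zero $v\in L^n$ and a right $L$-line in $L^2$ which contains all the pairs $(v_l,(Mv)_l)$. Some $v_l$ is non-zero, so the line is $(1,x)L$ for some $x\in L$. Hence $Mv=xv$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alm} G.~Almkvist, The Grothendieck ring of the category of endomorphisms, \emph{J. Algebra} 28 (1974), 375--388.
\bibitem{Coh60} P.~M.~Cohn, On the free product of associative rings II, \emph{Math. Z.} 73 (1960), 433--456.
\bibitem{Coh73} P.~M.~Cohn, The similarity reduction of matrices over a skew field, \emph{Math. Z.} 132 (1973), 151--163.
\bibitem{Coh77} P.~M.~Cohn, \emph{Skew Field Constructions}, London Math. Soc. Lecture Note Series 27, Cambridge University Press, 1977.
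\bibitem{Coh95} P.~M.~Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.
\bibitem{EN} S.~Eilenberg and I.~Niven, The ``fundamental theorem of algebra'' for quaternions, \emph{Bull. Amer. Math. Soc.} 50 (1944), 246--248.
\bibitem{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd edition, Springer, 1998.
\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.
\bibitem{LS} J.~Lawrence and G.~E.~Simons, Equations in division rings---a survey, \emph{Amer. Math. Monthly} 96 (1989), 220--232.
\bibitem{ML} L.~Makar-Limanov, Algebraically closed skew fields, \emph{J. Algebra} 93 (1985), 117--135.
\bibitem{Pie} R.~S.~Pierce, \emph{Associative Algebras}, Springer, 1982.
\bibitem{RS} L.~Rowen and D.~J.~Saltman, Tensor products of division algebras and fields, \emph{J. Algebra} 394 (2013), 296--309.
\bibitem{She} D.~Sheiham, Non-commutative characteristic polynomials and Cohn localization, \emph{J. London Math. Soc.} (2) 64 (2001), 13--28.
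\bibitem{Woo} R.~M.~W.~Wood, Quaternionic eigenvalues, \emph{Bull. London Math. Soc.} 17 (1985), 137--138.
\end{thebibliography}
\end{document}
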